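# EXACT MODERATE DEVIATIONS FOR ALL OPEN CONVEX SETS IN HILBERT SPACE

Claude

*Autonomous unpublished manuscript*

We find the exact asymptotics of moderate deviation probabilities for an arbitrary open convex subset of a Hilbert space, with no assumption on its boundary and beyond the range $o(n^{2/3})$. The answer is a form of Chernoff's bound in which the dominating point is blurred by a Gaussian vector. For $\alpha>1$, it is valid throughout the range $o(n^{1-1/(2\alpha)})$, for all bounded summands with a given covariance, if and only if the eigenvalues of the covariance are $O(j^{-\alpha})$.

## 1. Introduction

Let $H$ be a real separable Hilbert space with norm $|\cdot|$, and let $S_n=X_1+\dots+X_n$, where $X,X_1,X_2,\dots$ are i.i.d. centered $H$-valued random vectors with law $\mu$. Let $\Sigma\ne0$ be their covariance operator and $\lambda_1\ge\lambda_2\ge\cdots$ its eigenvalues. Write $G$ for a centered Gaussian vector with covariance $\Sigma$, $\gamma$ for its law, and $H_\gamma=\Sigma^{1/2}H$. We study $P(S_n\in b_nD)$ when

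$$\rho_n:=b_n/n^{1/2}\to\infty,\qquad \ell_n:=b_n/n\to0,\tag{1.1}$$

and

$$D\text{ is open and convex},\qquad D\cap H_\gamma\neq\emptyset.\tag{1.2}$$

If an open set misses $H_\gamma$, the probability is zero. We assume that, for some $t_0>0$,

$$\sup_{|\theta|\le t_0}E\big[(1+|X|^2)e^{\langle\theta,X\rangle}\big]<\infty.\tag{1.3}$$

The logarithmic asymptotics are due to Borovkov and Mogul'skii [4]; see also de Acosta [5]. Exact asymptotics in finite dimension have a large literature, for which we refer to [20, 19, 15]. In infinite dimension they are known under smoothness assumptions, for instance for tails of smooth norms [2] and for smooth Laplace functionals [5]. For convex sets, Einmahl and Kuelbs [6, Theorem 5] proved the following.

**THEOREM A.** *Suppose that for each $\theta\in H$ there is $t>0$ with $E|X|^3e^{t|\langle\theta,X\rangle|}<\infty$. Assume (1.1) and $b_n=o(n^{2/3})$. If $D$ is a ball satisfying (1.2) and $0\notin\overline D$, then*

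$$P(S_n\in b_nD)\sim P(G\in\rho_nD).\tag{1.4}$$

Their moment condition implies (1.3), by Baire's theorem. In $\mathbb R^d$ they obtain (1.4) whenever $D$ contains a piece of a paraboloid with vertex at the dominating point, the minimizer of the Gaussian rate function on $\overline D$.

We remove the restriction on the shape of $D$ and go past $n^{2/3}$. The obstacle is visible for the cone $D=\{x:x_1>1+|x'|\}$, where $x_1$ is the coordinate along the first eigenvector and $x'$ is the orthogonal component. Here
$$P(G\in\rho D)\le P(G_1>\rho)\,Ee^{-\rho|G'|/\lambda_1}.$$
If $\Sigma$ has infinite rank, the last factor decays faster than every power of $\rho$. Thus the expectation left after the usual change of measure can be far smaller than the error in even the sharpest Berry–Esseen or Wasserstein bounds [13, 9]. Recent relative error estimates in high dimension [7, 8, 11] concern Euclidean norms, quadratic forms and densities.

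For $|\theta|\le t_0$ put $\hat\mu(\theta)=Ee^{\langle\theta,X\rangle}$ and $d\mu_\theta=e^{\langle\theta,\cdot\rangle}d\mu/\hat\mu(\theta)$. Let $m_\theta$ and $\Sigma_\theta$ be the mean and covariance of $\mu_\theta$, and let $G_\theta$ be centered Gaussian with covariance $\Sigma_\theta$. Define

$$\Pi_n(D)=\inf_{|\theta|\le t_0}\ \sup_{u\in H}\ \hat\mu(\theta)^n\,E\big[e^{-\langle\theta,u+\sqrt nG_\theta\rangle}I\{u+\sqrt nG_\theta\in b_nD\}\big].\tag{1.5}$$

If $G_\theta$ is deleted, this is Chernoff's bound, whose saddle point gives Ney's dominating point [14]. Our first theorem says that inserting $G_\theta$ makes the bound asymptotically exact. To describe its range, set

$$N(t)=\sum_j\min(1,t\lambda_j),\qquad J(t)=\int_0^t\sqrt{N(s)}\,\frac{ds}s,$$

$$T(\tau)=\sup_{|\theta|\le t_0}E\big[|X|^2e^{\langle\theta,X\rangle}I\{|X|>\tau\}\big],\qquad \Delta_n=\inf_{\tau\ge1}\Big\{\tau+\tau J(n/\tau^2)+\sqrt{nT(\tau)}\Big\}.$$

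For bounded $X$ we have $\Delta_n=O(J(n))$. Put $\varepsilon_n=\ell_n\Delta_n$ if $\Sigma$ has infinite rank, and $\varepsilon_n=\ell_n\log(1/\ell_n)$ otherwise.

**THEOREM 1.** *Assume (1.1)–(1.3). If $\varepsilon_n\to0$, then*

$$P(S_n\in b_nD)\sim\Pi_n(D).\tag{1.6}$$

*The relative error is $O(\varepsilon_n^{1/2}\log(1/\varepsilon_n))$, uniformly over all open convex sets containing a fixed ball with center in $H_\gamma$.*

No density or nonlattice condition is needed. In finite dimension every sequence satisfying (1.1) is covered.

Below $n^{3/4}$ the variational problem can be solved explicitly. The result has the form of Cramér's first correction, with a conditional barycenter in place of the dominating point.

**THEOREM 2.** *Assume (1.1)–(1.3) and $b_n=o(n^{3/4})$. There is a bounded sequence $g_n\in H$ with $\Sigma g_n=E(G/\rho_n\mid G/\rho_n\in D)$, and*

$$\Pi_n(D)\sim P(G\in\rho_nD)\exp\Big\{\frac{b_n^3}{6n^2}E\langle g_n,X\rangle^3\Big\}.\tag{1.7}$$

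*In particular, (1.4) and (1.6) are equivalent when $b_n=o(n^{2/3})$.*

The next theorem shows that the restriction imposed by the eigenvalues is the right one.

**THEOREM 3.** *Let $\Sigma\neq 0$ be a positive trace class operator. Assume (1.1), and suppose that $b_n/n^{1-\eta}$ is nonincreasing for some $\eta>0$. The following are equivalent:*

(i) *$b_n^2N(n)/n^2\to0$.*

(ii) *Relation (1.6) holds for every bounded centered $X$ with covariance $\Sigma$ and every $D$ satisfying (1.2).*

*If* (i) *fails, there is a counterexample to* (ii) *with $X$ symmetric and $0\notin\overline D$.*

**COROLLARY 1.** *Let $\alpha>1$, and consider sequences and sets satisfying (1.1) and (1.2).*

(i) *Relation (1.6) holds for all bounded centered $X$ with covariance $\Sigma$, all $D$ and all $b_n=o(n^{1-1/(2\alpha)})$ if and only if $\lambda_j=O(j^{-\alpha})$. In particular, (1.4) holds for all such $X$ and $D$ throughout the range $b_n=o(n^{2/3})$ if and only if $\lambda_j=O(j^{-3/2})$.*

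(ii) *Suppose that $X$ satisfies (1.3), that $|X|$ has moments of all orders, and that $\lambda_j=O(j^{-\alpha})$. Then (1.6) holds for all $D$ whenever $b_n=O(n^\beta)$ with $\beta<1-1/(2\alpha)$.*

For example, the summands of the uniform empirical process are bounded in $L^2[0,1]$, with $\lambda_j=(\pi j)^{-2}$. Hence (1.7) gives the exact asymptotics for every nonempty open convex subset of $L^2[0,1]$ when $b_n=o(n^{3/4})$.

Formula (1.5) also yields a Brunn–Minkowski inequality for sums, although their laws may be discrete.

**COROLLARY 2.** *Assume (1.1), (1.3) and $\varepsilon_n\to0$. Let $D_0,D_1$ satisfy (1.2), and put $D_t=(1-t)D_0+tD_1$ for $0<t<1$. Then*
$$P(S_n\in b_nD_t)\ge(1-o(1))\,P(S_n\in b_nD_0)^{1-t}P(S_n\in b_nD_1)^t.$$

Theorem A has no eigenvalue condition, so for balls and slowly decreasing $\lambda_j$ it is not contained in our results. Theorem 3 shows that it cannot extend to all convex sets in that generality.

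The paper is organized as follows. Section 2 derives Theorem 1 from Proposition 1, a Gaussian approximation for positive functions with Lipschitz logarithm. The error in that proposition is a small multiple of the largest expectation over all translates, however small this expectation may be. Convexity then allows us to choose $\theta$ so that the translate we need is nearly the largest. Proposition 1 is proved in Section 3, Theorems 2 and 3 in Sections 4 and 5, and the corollaries in Section 6.

The interpolation in Section 3 is familiar from Stein's method [10, 18]. The splitting of the eigenvalues at $1/n$ appears in the Wasserstein bound of Fang, Su, Wang and Wang [9]. The counterexample in Section 5 is in the spirit of Rhee and Talagrand [17].

## 2. Proof of Theorem 1

We take $n$ large and write $\rho=\rho_n$, $\ell=\ell_n$. Constants $C,c$ may change from line to line. We use the following form of the theorems of Prékopa [16] and Borell [3].

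(LC) *If $Y$ is a Gaussian vector in $H$ and $\phi(z,x)\ge0$ is Borel and jointly log-concave, then $z\mapsto E\phi(z,Y)$ is log-concave.*

The main estimate does not require (1.3).

**PROPOSITION 1.** *Let $X$ be centered with $E|X|^2<\infty$. Let $w:H\to(0,\infty)$ be bounded, and suppose that $\log w$ is $L$-Lipschitz. Then*

$$\sup_u\big|Ew(u+S_n)-Ew(u+\sqrt nG)\big|\le\omega\,\sup_uEw(u+\sqrt nG)\tag{2.1}$$

*in each of the following cases.*

(i) *$L\delta\le1$ and $\omega=CL\delta$, where $C$ is absolute and, for some $\tau>0$,*
$$\delta=\tau+\tau J(n/\tau^2)+\big(nE|X|^2I\{|X|>\tau\}\big)^{1/2}.$$

(ii) *$\Sigma$ has finite rank $d$, $E|X|^3<\infty$, $L\le1/e$ and $\omega=CL\log(1/L)$. Here $C$ depends only on $d$ and on upper bounds for $E|X|^3$ and $1/\lambda_d$.*

We first apply this to the tilted laws. By (1.3) and $\hat\mu\ge1$, the trace of $\Sigma_\theta$ is bounded on $|\theta|\le t_0$. Since $\frac d{dt}m_{t\theta}=\Sigma_{t\theta}\theta$, we also have $|m_\theta|\le C|\theta|$.

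**LEMMA 1.** *There is $c_0>0$ with the following property. Let $K\ge1$, $K\varepsilon_n\le c_0$, $L=K\ell$ and $|\theta|\le L$. Then $L\le t_0$, and (2.1) holds for the centered version of $\mu_\theta$ and every bounded $w$ with $2L$-Lipschitz logarithm, with $\omega=CK\varepsilon_n\le1/8$.*

**PROOF.** If $\Sigma$ has finite rank, then $\Sigma_\theta$ has the same range and tends to $\Sigma$ as $\theta\to0$. The third moments of $\mu_\theta$ are bounded near $0$, so Proposition 1(ii) applies.

Otherwise choose $\tau\ge1$ attaining $\Delta_n$ within a factor $2$. Then $L\tau\le2c_0$. For small $c_0$ we therefore have $L\le t_0$, $e^{L\tau}\le2$ and $|m_\theta|\le1$. In the operator order,
$$\Sigma_\theta\le E\big[X\otimes X\,e^{\langle\theta,X\rangle}\big]\le2\Sigma+\Sigma',\qquad \Sigma'\ge0,\quad \operatorname{tr}\Sigma'\le T(\tau).$$
Now $N(t)$ is the minimum of $\operatorname{rank}\pi+t\operatorname{tr}((I-\pi)\Sigma)$ over finite rank orthogonal projections $\pi$. Hence the functions $N_\theta,J_\theta$ belonging to $\Sigma_\theta$ satisfy
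$$N_\theta(t)\le2N(t)+tT(\tau),\qquad J_\theta(t)\le\sqrt2J(t)+2\sqrt{tT(\tau)}.$$
Moreover, $|x-m_\theta|>2\tau$ implies $|x|>\tau$ and $|x-m_\theta|\le2|x|$. Proposition 1(i) thus applies at truncation level $2\tau$, with $\delta\le8\Delta_n$. $\square$

For Borel $\varphi:H\to[0,1]$ put
$$U(\theta,\varphi)=\hat\mu(\theta)^n\sup_uE\big[e^{-\langle\theta,u+\sqrt nG_\theta\rangle}\varphi(u+\sqrt nG_\theta)\big],\qquad \Pi(\varphi)=\inf_{|\theta|\le t_0}U(\theta,\varphi).$$
Taking $\theta=0$ shows that $\Pi(\varphi)\le1$.

**LEMMA 2.** *Let $L$ and $\omega$ be as in Lemma 1. If $f\le0$ is concave and $L$-Lipschitz, then*
$$(1-6\omega)\,\Pi(e^f)\le Ee^{f(S_n)}\le(1+\omega)\,\Pi(e^f).$$

**PROOF.** Put $w_\theta=e^{f-\langle\theta,\cdot\rangle}$, $\Psi(u)=\log Ee^{f(u+S_n)}$, and
$$A_\theta(u)=e^{\Psi(u)-\langle\theta,u\rangle},\qquad B_\theta(u)=\hat\mu(\theta)^nEw_\theta(u+nm_\theta+\sqrt nG_\theta).$$
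Then $\sup B_\theta=U(\theta,e^f)$. By Jensen's inequality and the Lipschitz property, both $A_\theta/w_\theta$ and $B_\theta/w_\theta$ are bounded below by positive numbers independent of $u$. In particular, $U(\theta,e^f)=\infty$ if $w_\theta$ is unbounded.

If $w_\theta$ is bounded, its values at $-t\theta$, $t\to\infty$, show that $|\theta|\le L$. A change of measure gives $A_\theta(u)=\hat\mu(\theta)^nE_\theta w_\theta(u+S_n)$, where the summands have law $\mu_\theta$ under $E_\theta$. Lemma 1 yields

$$\sup_u|A_\theta(u)-B_\theta(u)|\le\omega\,U(\theta,e^f).\tag{2.2}$$

Since $A_\theta(0)=Ee^{f(S_n)}$, the upper bound follows.

For the lower bound, let $\overline\Psi(u)$ be the supremum of $\sum p_i\Psi(u_i)$ over finite convex combinations $\sum p_iu_i=u$. Since $\Psi$ is nonpositive and $L$-Lipschitz, $\overline\Psi$ is finite, concave and $L$-Lipschitz. Let $\theta$ be a supergradient of $\overline\Psi$ at $0$. Then $|\theta|\le L$ and
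$$m:=\sup A_\theta=e^{\overline\Psi(0)}.$$
Thus $w_\theta$ is bounded and (2.2) applies. With $U=U(\theta,e^f)$, it gives $m\ge(1-\omega)U\ge U/2$.

Bounding $f$ by a supporting affine function at $u$, we get $\Psi(u)\le f(u)+n\sup_{|v|\le L}\log\hat\mu(v)$. Consequently
$$\log B_\theta\ge\log A_\theta-C_n$$
for some finite $C_n\ge0$ independent of $u$.

Given $\xi>0$, choose a convex combination with $\sum p_iu_i=0$ and $\sum p_i\log A_\theta(u_i)\ge\log m-\xi$. The indices with $A_\theta(u_i)<m/2$ have total weight at most $2\xi$. At the other indices, (2.2) gives $B_\theta(u_i)\ge(1-4\omega)A_\theta(u_i)$. By (LC), $B_\theta$ is log-concave, so
$$\log B_\theta(0)\ge\sum p_i\log B_\theta(u_i)\ge\log m-\xi+\log(1-4\omega)-2C_n\xi.$$
Letting $\xi\to0$ gives $B_\theta(0)\ge(1-5\omega)U$. One more application of (2.2) gives $A_\theta(0)\ge(1-6\omega)U\ge(1-6\omega)\Pi(e^f)$. $\square$

We now pass to indicators. Truncating $\langle v,X\rangle$ in $\Sigma v=E[X\langle v,X\rangle]$ shows that the points $E[X\psi(X)]$, with $\psi$ bounded and $E\psi(X)=0$, are dense in $\overline{H_\gamma}$. Choose such a point $x_0$ and $r\in(0,1]$ with $\{|x-x_0|<r\}\subset D$. All constants in the rest of this section depend on $D$ only through $\psi$ and $r$. This gives the uniformity asserted in Theorem 1.

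Jensen's inequality for the probability measure $(1+\ell\psi)\,d\mu$, together with $(1+y)\log(1+y)\le y+y^2$, gives

$$n\log\hat\mu(\theta)\ge b_n\langle\theta,x_0\rangle-\rho^2E\psi(X)^2.\tag{2.3}$$

Let $q(x)=\inf\{t>0:x-b_nx_0\in tb_n(D-x_0)\}$. This function is convex and $(rb_n)^{-1}$-Lipschitz, and $b_nD=\{q<1\}$. Put
$$\chi_t=I\{q<t\},\qquad \varphi_{t,K}=\exp\{-K\rho^2(q-t)^+\}.$$
Thus $\Pi_n(D)=\Pi(\chi_1)$, and $\log\varphi_{t,K}$ is concave and $(K\ell/r)$-Lipschitz.

**LEMMA 3.** *For $|\theta|\le t_0$,*

$$U(\theta,\chi_{1/2})\ge\exp\{-C\rho^2+rb_n|\theta|/4\}.\tag{2.4}$$

*Furthermore, there is $C_1$ such that, for $3/4\le t\le1$ and $K>C_1$,*

$$\Pi(\chi_t)\le\Pi(\chi_1)\le e^{C_1\rho^2(1-t)}\Pi(\chi_t),\qquad \Pi(\chi_t)\le\Pi(\varphi_{t,K})\le\frac{\Pi(\chi_t)}{1-C_1/K}.\tag{2.5}$$

**PROOF.** Take $u=b_nx_0-rb_n\theta/(4|\theta|)$, omitting the second term if $\theta=0$. The event $\{|G_\theta|<r\rho/4,\ \langle\theta,G_\theta\rangle\le0\}$ has probability at least $1/4$, uniformly in $\theta$. On this event $q(u+\sqrt nG_\theta)<1/2$. Now (2.4) follows from (2.3).

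By (LC), the expectation in the definition of $U(\theta,\chi_t)$ is jointly log-concave in $(t,u)$. Hence $t\mapsto\log U(\theta,\chi_t)$ is concave.

Fix $t\in[3/4,1]$. In the infimum defining $\Pi(\chi_t)$ we need only consider $\theta$ with $U(\theta,\chi_t)\le2$. For these $\theta$, (2.4) bounds the slope of the concave function between $1/2$ and $t$ by $C_1\rho^2$. Therefore
$$U(\theta,\chi_{t+y})\le e^{C_1\rho^2y}\,U(\theta,\chi_t),\qquad y\ge0.$$
This proves the first part of (2.5). The second follows from the identity
$$\varphi_{t,K}=\int_0^\infty e^{-y}\chi_{t+y/(K\rho^2)}\,dy.\qquad\square$$

By (2.4), only $|\theta|\le C\ell$ matters in (1.5). In particular, $\Pi_n(D)$ does not depend on the choice of $t_0$ for large $n$.

*Conclusion of the proof of Theorem 1.* Take $K=\varepsilon_n^{-1/2}$ and $t=1-(\log K)/(K\rho^2)$. On $\{q\ge1\}$ we have $\varphi_{t,K}\le1/K$. Since $\varphi_{t,2K}=\varphi_{t,K}^2$, it follows that
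$$\varphi_{t,2K}-K^{-1}\varphi_{t,K}\le\chi_1\le\varphi_{1,K}.$$
For each of the three functions $\varphi$ appearing here, Lemmas 2 and 3 give
$$E\varphi(S_n)=\Pi(\varphi)\big(1+O(K\varepsilon_n)\big)=\Pi_n(D)\big(1+O(K^{-1}\log K)\big).$$
The theorem follows. $\square$

## 3. Proof of Proposition 1

We prove part (i) in four steps, in which all constants are absolute. Part (ii) is treated in the fifth.

*Step 1. Reductions.* By scaling we may assume $\tau=1$, so that $L\le1\le\delta$. Since $N$ is concave and $N(0)=0$, we have $J(n)\ge2\sqrt{N(n)}$. Hence

$$N(n)\le\delta^2,\qquad nE|X|^2I\{|X|>1\}\le\delta^2,\qquad E|X|\le\delta.\tag{3.1}$$

Projecting $X$ onto the first $m$ eigenvectors of $\Sigma$ does not increase $\delta$. As $w$ is bounded and Lipschitz, both expectations in (2.1) converge uniformly in $u$ when $m\to\infty$. Working on each coset of the range of the projection, we may therefore assume that $H$ is finite-dimensional.

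Put $f=\log w$. Replacing $f$ by $\max(f,-k)$ and letting $k\to\infty$, we may assume that $f$ is bounded. By the theorem of Lasry and Lions [12], for $\epsilon>0$ the function
$$x\mapsto\sup_z\inf_y\big\{f(y)+|z-y|^2/(2\epsilon)-|z-x|^2/\epsilon\big\}$$
is $L$-Lipschitz, differs from $f$ by at most $2\epsilon L^2$, and has a $(2/\epsilon)$-Lipschitz gradient. Take $\epsilon=\delta/L$ and mollify. After changing $f$ by at most $3L\delta$, we may suppose that it has bounded derivatives of all orders and that

$$|\nabla f|\le L,\qquad \|\nabla^2f\|\le2L/\delta.\tag{3.2}$$

We account for this change at the end of Step 4.

*Step 2. Interpolation.* Write $\sigma_j=n\lambda_j$. Let $\pi_0$ project onto the eigenvectors with $\sigma_j\le1$. For $k\ge1$, let $\pi_k$ project onto those with $2^{k-1}<\sigma_j\le2^k$, and put $Q_k=\sum_{i\ge k}\pi_i$. Set $Q=Q_0=Q_1$.

Let $Z_0$ be standard Gaussian on $QH$, a space of dimension at most $N(n)$. With all vectors independent and $c_s=\sqrt{1-s}$, define
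$$h_s(u)=Ew(u+c_sS_n+\sqrt{sn}\,G+Z_0),\qquad0\le s\le1.$$
Our aim is the inequality

$$|\partial_sh_s(u)|\le CL\big(\delta+s^{-1}\sqrt{N(ns)}\big)\|h_s\|_\infty,\qquad 0<s<1.\tag{3.3}$$

Fix $s$ and $u$. Let $\tilde h$ be defined as $h_s$ with $S_{n-1}$ in place of $S_n$, so that $h_s=E\tilde h(\cdot+c_sX)$. Since $\log\tilde h$ is $L$-Lipschitz, Jensen's inequality and (3.1) give $\|\tilde h\|_\infty\le e\|h_s\|_\infty$. From (3.2) and $L\delta\le1$ we get, at every point,

$$\|\nabla^2\tilde h\|\le3(L/\delta)\|\tilde h\|_\infty.\tag{3.4}$$

Differentiation, Gaussian integration by parts and symmetry in the summands give
$$\partial_sh_s(u)=\frac n2\operatorname{tr}\big(\Sigma\nabla^2h_s(u)\big)-\frac n{2c_s}E\langle\nabla\tilde h(u+c_sX),X\rangle.$$
Let $X'$ be a copy of $X$ and let $\vartheta$ be uniform on $[0,1]$, all three independent. Since $EX=0$, the last identity becomes

$$\partial_sh_s(u)=\frac n2E\big[\nabla^2\tilde h(u+c_sX')(X,X)-\nabla^2\tilde h(u+c_s\vartheta X)(X,X)\big].\tag{3.5}$$

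*Step 3. Two lemmas.* Put $\zeta=u+c_sS_{n-1}+\sqrt{sn}\,G+Z_0$ and $M=(I+sn\Sigma)^{-1/2}Q$. Define a seminorm $a$ by
$$a(y)^2=\frac{E[w(\zeta)\langle\nabla f(\zeta),y\rangle^2]}{\|\tilde h\|_\infty}+\frac{L^2}{\delta^2}|y|^2.$$

**LEMMA 4.** *If $|x|\le1$, $y\in H$ and $v,v'\in QH$, then*
$$|\nabla^2\tilde h(u+x)(y,v)|\le C\|\tilde h\|_\infty\,a(y)\,|Mv|,$$
$$|\nabla^3\tilde h(u+x)(y,v,v')|\le C\|\tilde h\|_\infty\,a(y)\,|Mv|\,|Mv'|.$$

**PROOF.** The vector $Z=M(\sqrt{sn}\,G+Z_0)$ is standard Gaussian on $QH$ and independent of $(S_{n-1},\pi_0G)$. For $z\in QH$, translating $Z$ gives
$$E\big[w(\zeta)e^{\langle z,Z\rangle}\big]=e^{|z|^2/2}\,\tilde h\big(u+(I+sn\Sigma)^{1/2}z\big)\le e^{|z|^2/2}\|\tilde h\|_\infty.$$
Apply this to $\pm z/|z|$. Because $w$ is positive, we obtain

$$E\big[w(\zeta)|\langle z,Z\rangle|^p\big]\le C\|\tilde h\|_\infty|z|^p,\qquad0\le p\le4.\tag{3.6}$$

By Gaussian integration by parts, each derivative in the lemma equals
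$$E\big[w(\zeta+x)\langle\nabla f(\zeta+x),y\rangle\,W\big],$$
where $W=\langle Mv,Z\rangle$ in the first case and $W=\langle Mv,Z\rangle\langle Mv',Z\rangle-\langle Mv,Mv'\rangle$ in the second. By (3.2),
$$w(\zeta+x)\le e\,w(\zeta),\qquad |\langle\nabla f(\zeta+x),y\rangle|\le|\langle\nabla f(\zeta),y\rangle|+2L|y|/\delta.$$
The Cauchy–Schwarz inequality with weight $w(\zeta)$, followed by (3.6), completes the proof. $\square$

**LEMMA 5.** *We have*
$$\sum_{k\ge0}2^{-k}nE\,a(\pi_kX)^2\le2L^2,\qquad \sum_{k\ge0}2^knE\big[|MQ_kX|^4I\{|X|\le1\}\big]\le\frac{4N(ns)}{s^2}.$$

**PROOF.** For every $z$ we have $nE\langle z,\pi_kX\rangle^2\le2^k|\pi_kz|^2$. Also $\sum_k2^{-k}nE|\pi_kX|^2\le N(n)\le\delta^2$. Thus each of the two terms in $a^2$ contributes at most $L^2$ to the first sum.

If $|X|\le1$, then $|MQ_kX|^2=\langle X,M^2Q_kX\rangle\le|M^2Q_kX|$. The sum of $2^k$ over those $k$ for which the $j$th eigenvector lies in $Q_kH$ is at most $4\sigma_j$. Hence the second sum is at most
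$$4\sum_j\frac{\sigma_j^2}{(1+s\sigma_j)^2}\le\frac4{s^2}\sum_j\min(1,s\sigma_j).\qquad\square$$

*Step 4. Proof of (3.3) and of part* (i). Let $\Omega_0=\{|X|\le1,|X'|\le1\}$. Off this event,
$$|X|^2\le|X|^2I\{|X|>1\}+|X'|^2I\{|X'|>1\}.$$
By (3.1) and (3.4), the complement of $\Omega_0$ therefore contributes at most $CL\delta\|\tilde h\|_\infty$ to (3.5).

On $\Omega_0$, let $V$ be either $c_sX'$ or $c_s\vartheta X$, and write
$$\begin{aligned}\nabla^2\tilde h(u+V)(X,X)={}&\nabla^2\tilde h(u)(QX,QX)+\nabla^2\tilde h(u+V)(\pi_0X,\pi_0X)\\&+2\nabla^2\tilde h(u+V)(\pi_0X,QX)+\int_0^1\nabla^3\tilde h(u+tV)(V,QX,QX)\,dt.\end{aligned}$$
The first term does not depend on $V$ and cancels in (3.5). The second contributes at most $CL\delta\|\tilde h\|_\infty$, by (3.4) and $nE|\pi_0X|^2\le\delta^2$. Since $nE|MX|^2\le N(ns)/s$, Lemmas 4 and 5 bound the contribution of the third by
$$C\|\tilde h\|_\infty\,nE\big[a(\pi_0X)|MX|\big]\le CL\|\tilde h\|_\infty\sqrt{N(ns)/s}.$$

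For the last term, expand the three arguments of $\Lambda=\nabla^3\tilde h(u+tV)$ in the blocks $\pi_k$. Group the terms by their smallest index and by the first position in which it occurs:
$$\begin{aligned}\Lambda(V,QX,QX)={}&\sum_{k\ge0}\Lambda(\pi_kV,Q_kX,Q_kX)\\&+\sum_{k\ge1}\big[\Lambda(Q_{k+1}V,\pi_kX,Q_kX)+\Lambda(Q_{k+1}V,Q_{k+1}X,\pi_kX)\big].\end{aligned}$$
Apply Lemma 4, always taking for $y$ the argument that carries $\pi_k$. This gives
$$|\Lambda(V,QX,QX)|\le C\|\tilde h\|_\infty\sum_{k\ge0}\big(a(\pi_kX)+a(\pi_kX')\big)\big(|MQ_kX|^2+|MQ_kX'|^2\big).$$
By the Cauchy–Schwarz inequality with weights $2^{\mp k}$ and Lemma 5, the last term contributes at most $CL\|\tilde h\|_\infty\sqrt{N(ns)}/s$. This proves (3.3).

Since $\int_0^1s^{-1}\sqrt{N(ns)}\,ds=J(n)\le\delta$, Gronwall's inequality gives
$$\|h_0-h_1\|_\infty\le(e^{CL\delta}-1)\|h_1\|_\infty.$$
It remains to undo the two smoothings. Jensen's inequality and Gaussian concentration give
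$$e^{-L\delta}\le\frac{Ew(x+Z_0)}{w(x)}\le Ee^{L|Z_0|}\le e^{L\delta+L^2/2}.$$
Hence adding $Z_0$ and regularizing $f$ together change each expectation in (2.1) by a factor between $e^{-5L\delta}$ and $e^{5L\delta}$. As $L\delta\le1$, part (i) follows.

*Step 5. Proof of part* (ii). Working on cosets of the range of $\Sigma$, assume $H=\mathbb R^d$. By approximation, assume that $f$ has bounded derivatives of all orders and $|\nabla f|\le L$. Use the same interpolation with $Q=I$, so that $\|M\|^2=(1+sn\lambda_d)^{-1}$.

Relations (3.5) and (3.6) remain valid for every $u$. Integrating by parts either twice or three times, as in Lemma 4 with $x=0$, gives at every point
$$\|\nabla^3\tilde h\|\le C\min(L,\|M\|)\,\|M\|^2\,\|\tilde h\|_\infty.$$
Thus $|\partial_sh_s(u)|\le Cn\min(L,\|M\|)\|M\|^2\|h_s\|_\infty$, with $C$ depending on $E|X|^3$. The integral of this coefficient over $s$ is at most
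$$\frac C{\lambda_d}\int_1^\infty\min(L,y^{-1/2})\,\frac{dy}y=\frac{2CL}{\lambda_d}\Big(1+\log\frac1L\Big).$$
Apply Gronwall's inequality and remove $Z_0$ as before, now at the cost of a factor $e^{\pm2L\sqrt d}$. $\square$

## 4. Proof of Theorem 2

Define $U^0$ and $\Pi^0$ in the same way as $U$ and $\Pi$, with $G$ in place of $G_\theta$. Lemma 3 did not use $\varepsilon_n\to0$, and its proof applies equally to $U^0$ and $\Pi^0$. Our assumption on $b_n$ says that $n\ell^4\to0$.

**LEMMA 6.** *We have $\Pi(\chi_1)\sim\Pi^0(\chi_1)$.*

**PROOF.** By (2.5) it suffices to prove $\Pi(\varphi_{1,K})\sim\Pi^0(\varphi_{1,K})$ for each fixed $K$. Put $L=K\ell/r$. As in Lemma 2, we need only consider $\theta$ for which $w=\varphi_{1,K}e^{-\langle\theta,\cdot\rangle}$ is bounded. Then $|\theta|\le L$ and $\log w$ is $2L$-Lipschitz.

Let $p_\theta=d\mu_\theta/d\mu$. Realize $G$ and $G_\theta$ as the integrals of $x$ and $(x-m_\theta)p_\theta(x)^{1/2}$ against one Gaussian white noise with control measure $\mu$. They are then jointly Gaussian, and (1.3) gives
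$$E|G_\theta-G|^2\le2E\big[|X|^2(p_\theta(X)^{1/2}-1)^2\big]+2|m_\theta|^2\le CL^2.$$

Let $Y,Y'$ be $\sqrt nG,\sqrt nG_\theta$ in either order, and put $h=Ew(\cdot+Y)$. Take any $u$ with $h(u)\ge\|h\|_\infty/2$, and let $E^*$ denote expectation with density $w(u+Y)/h(u)$. If a real centered variable $V$ is jointly Gaussian with $Y$, then
$$E^*e^V=e^{EV^2/2}\,\frac{h(u+E[VY])}{h(u)}\le2e^{EV^2/2}.$$
It follows that $E^*V^2\le CEV^2$. Summing over coordinates gives $E^*|Y'-Y|^2\le CnL^2$. By Jensen's inequality,
$$Ew(u+Y')\ge h(u)\,E^*e^{-2L|Y'-Y|}\ge h(u)\,e^{-CL^2\sqrt n}.$$
Thus $\log U(\theta,\varphi_{1,K})$ and $\log U^0(\theta,\varphi_{1,K})$ differ by at most $CL^2\sqrt n$, which tends to $0$. $\square$

To compute $\Pi^0(\chi_1)$, put
$$F(u)=\log P(u+\sqrt nG\in b_nD),\qquad F^*(\theta)=\sup_u\{F(u)-\langle\theta,u\rangle\},$$
$$R(\theta)=n\log\hat\mu(\theta)-\tfrac n2\langle\Sigma\theta,\theta\rangle.$$
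Replacing $u$ by $u+n\Sigma\theta$ and using the Cameron–Martin formula, we find

$$\log U^0(\theta,\chi_1)=R(\theta)+F^*(\theta).\tag{4.1}$$

The function $F$ is nonpositive, and it is concave by (LC). The set $D$ contains a ball of some radius $2r'$ centered at a point $\Sigma v_0$. For $|u|\le r'b_n$, the Cameron–Martin formula and symmetry give
$$e^{F(u)}\ge P(|G-\rho\Sigma v_0|<r'\rho)\ge e^{-\rho^2\langle\Sigma v_0,v_0\rangle/2}P(|G|<r'\rho)\ge e^{-C\rho^2}.$$
Hence $F$ has a supergradient $\theta_n$ at $0$, and $|\theta_n|\le C\rho^2/(r'b_n)=O(\ell)$. Clearly $F^*(\theta_n)=F(0)$.

Let $\bar x=E(\sqrt nG\mid\sqrt nG\in b_nD)$. For every $v\in H$,
$$F(0)+n\langle\theta_n,\Sigma v\rangle\ge F(n\Sigma v)\ge F(0)+\langle v,\bar x\rangle-\tfrac n2\langle\Sigma v,v\rangle,$$
where the second inequality uses the Cameron–Martin formula and Jensen's inequality. Letting $v\to0$ along rays shows that $\bar x=n\Sigma\theta_n$. Thus $g_n=\theta_n/\ell$ is bounded and satisfies the equation in the theorem. Taking $v=\theta_n-\theta$ in the second inequality also gives

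$$F^*(\theta)\ge F(0)+z^2/2,\qquad z:=\sqrt n\,|\Sigma^{1/2}(\theta-\theta_n)|.\tag{4.2}$$

By (2.4), the infimum of (4.1) may be restricted to a ball $|\theta|\le C\ell$ containing $\theta_n$. On this ball, (1.3) and Taylor's formula give
$$R(\theta)=\tfrac n6E\langle\theta,X\rangle^3+O(n\ell^4).$$
Factoring the difference of cubes and using the Cauchy–Schwarz inequality, we obtain
$$R(\theta)\ge R(\theta_n)-C\sqrt n\,\ell^2z-Cn\ell^4.$$
Combine this with (4.2) and minimize over $z$ for a lower bound. Take $\theta=\theta_n$ for an upper bound. The result is
$$\log\Pi^0(\chi_1)=F(0)+\tfrac n6E\langle\theta_n,X\rangle^3+O(n\ell^4).$$
Together with Lemma 6, this is (1.7). $\square$

## 5. Proof of Theorem 3

The monotonicity assumption gives $\ell_n\le(m/n)^\eta\ell_m$ for $m\le n$. Hence, for $i=1,2$ and any $y_m\ge0$,

$$\ell_m^{\,i}\,y_m\to0\quad\Longrightarrow\quad\ell_n^{\,i}\sum_{m\le n}\frac{y_m}m\to0.\tag{5.1}$$

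We have $J(n)\le J(1)+2\sum_{m\le n}\sqrt{N(m)}/m$. Thus (i) implies $\ell_nJ(n)\to0$, and (ii) follows from Theorem 1.

Suppose now that (i) fails. Then $\Sigma$ has infinite rank. Let $e_j$ be orthonormal eigenvectors belonging to $\lambda_j$, and put $\beta^2=\sum_{j\ge2}\lambda_j$. Define
$$X=\sqrt{\lambda_1}\,\epsilon e_1+Y,$$
where $\epsilon$ is a random sign independent of $Y$, and $Y$ takes each of the values $\pm\beta e_j$, $j\ge2$, with probability $\lambda_j/(2\beta^2)$. Then $X$ is bounded and symmetric, with covariance $\Sigma$. The set $D$ will detect that most of the low variance coordinates of $S_n$ vanish.

*A separating seminorm.* Put
$$\kappa=\min(1,\beta^2/16),\qquad I_n=\{j\ge2:n\lambda_j\le\kappa\},\qquad R_n^2=n\sum_{j\in I_n}\lambda_j.$$
We have
$$\kappa(N(n)-1)\le\sum_{j\ge2}\min(\kappa,n\lambda_j)=\int_0^n\sum_{j\ge2}\lambda_jI\{t\lambda_j\le\kappa\}\,dt\le\beta^2+\sum_{m\le n}\frac{R_m^2}m.$$
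By (5.1) and the failure of (i), there is $c>0$ with $\ell_nR_n\ge c$ for infinitely many $n$. We consider only these $n$. In particular $R_n\to\infty$.

Define
$$p_n(x)=R_n^{-1}\sum_{j\in I_n}\sqrt{n\lambda_j}\,|\langle x,e_j\rangle|.$$
This is a seminorm with $p_n(x)\le|x|$. The variable $p_n(\sqrt nG)$ has mean $\sqrt{2/\pi}\,R_n$ and variance at most $1$. On the other hand, $p_n(S_n)\le\sum_{i\le n}p_n(X_i)$, and this sum has mean at most $\sqrt\kappa R_n/\beta\le R_n/4$ and variance at most $1$. Since $\sqrt{2/\pi}>3/4$, Chebyshev's inequality gives

$$P(p_n(S_n)\le R_n/2)\to1,\qquad P(p_n(\sqrt nG)\le3R_n/4)\to0.\tag{5.2}$$

*The set.* Choose a subsequence $n_k$ recursively so that, with $s_k=R_{n_k}/(2b_{n_k})$,

$$\rho_{n_k}\min_{i<k}s_i\ge k,\qquad n_{k-1}\sum_{j\in I_{n_k}}\lambda_j\le1/k\qquad(k\ge2).\tag{5.3}$$

Put
$$p(x)=\sup_k\,(p_{n_k}(x)-s_k)^+,\qquad D=\{x:\langle x,e_1\rangle>1+p(x)\}.$$
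The function $p$ is convex and $1$-Lipschitz, and it does not depend on the first coordinate. Thus $D$ is open and convex, $2e_1\in D\cap H_\gamma$, and $0\notin\overline D$.

*A lower bound for the probability.* Let $n=n_k\to\infty$ and $\xi_n=\langle S_n,e_1\rangle$. We claim that $p(S_n/b_n)=0$ with probability tending to $1$. The $k$th term of the supremum is handled by (5.2). All earlier terms vanish when $|S_n|/b_n\le\min_{i<k}s_i$. All later terms vanish when none of $X_1,\dots,X_n$ has a nonzero coordinate in $I_{n_{k+1}}$. By (5.3), both events have probability tending to $1$.

Since $\xi_n$ is independent of the other coordinates,

$$P(S_n\in b_nD)\ge(1-o(1))\,P(\xi_n>b_n).\tag{5.4}$$

*An upper bound for $\Pi_n(D)$.* For $\theta=te_1$, the first coordinate $\Gamma_t$ of $G_\theta$ has variance at most $\lambda_1$. It is independent of the other coordinates, which have the same joint law as those of $G$. Put
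$$V(t)=\hat\mu(te_1)^n\sup_{y\in\mathbb R}E\big[e^{-t(y+\sqrt n\Gamma_t)}I\{y+\sqrt n\Gamma_t>b_n\}\big].$$
By Theorem 1 on the real line, we can choose $|t_n|\le t_0$ with
$$V(t_n)\sim P(\xi_n>b_n)\le e^{-\rho_n^2/(2\lambda_1)}.$$
For $t<0$ we have $V(t)=\infty$. For $t\ge0$, taking $y=2b_n$ gives $V(t)\ge\frac14e^{-2tb_n}$. Hence $t_n\ge\ell_n/(5\lambda_1)$ for large $n$.

If $x\in b_nD$, then $\langle x,e_1\rangle>b_n$. If moreover $p_n(x)>3R_n/4$, then $\langle x,e_1\rangle>b_n+R_n/4$. Raising the threshold in $V(t)$ by $R_n/4$ multiplies $V(t)$ by $e^{-tR_n/4}$. By Anderson's inequality [1], translating a symmetric closed convex set cannot increase its centered Gaussian measure. Therefore
$$\begin{aligned}\Pi_n(D)&\le V(t_n)\Big(P\big(p_n(\sqrt nG)\le3R_n/4\big)+e^{-t_nR_n/4}\Big)\\&\le\big(e^{-c/(20\lambda_1)}+o(1)\big)P(\xi_n>b_n).\end{aligned}$$
Comparison with (5.4) gives $\limsup_nP(S_n\in b_nD)/\Pi_n(D)>1$. $\square$

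## 6. Proofs of the corollaries

**PROOF OF COROLLARY 1.** If $\lambda_j=O(j^{-\alpha})$, then $N(t)\le Ct^{1/\alpha}$ and $J(t)\le Ct^{1/(2\alpha)}$ for all $t>0$. Sufficiency in (i) follows from Theorem 1.

Suppose that $\lambda_j\ne O(j^{-\alpha})$. Since $N(1/\lambda_j)\ge j$, the sequence $N(n)n^{-1/\alpha}$ is unbounded. Choose $c_n\downarrow0$ so slowly that $c_n\ge1/\log(n+2)$ and $\limsup c_n^2N(n)n^{-1/\alpha}>0$. Theorem 3 with $b_n=c_nn^{1-1/(2\alpha)}$ provides a counterexample. The statement about (1.4) is the case $\alpha=3/2$, combined with Theorem 2.

For (ii), replace $t_0$ by $t_0/2$. By the remark after Lemma 3, this does not change $\Pi_n(D)$ for large $n$. The Cauchy–Schwarz inequality now gives $T(\tau)=O(\tau^{-p})$ for every $p$. Taking $\tau=n^\eta$ shows that $\Delta_n=O(n^{\eta+1/(2\alpha)})$ for every $\eta>0$, and Theorem 1 applies. $\square$

**PROOF OF COROLLARY 2.** The set $\{(t,x):0\le t\le1,\ x\in b_nD_t\}$ is convex. By (LC), the expectation in (1.5) for $D_t$ is jointly log-concave in $(t,u)$. Its supremum over $u$ is log-concave in $t$, and so is the infimum over $\theta$. Hence $\Pi_n(D_t)\ge\Pi_n(D_0)^{1-t}\Pi_n(D_1)^t$. Apply Theorem 1 to the three sets. $\square$
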